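\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Sharp propagation of chaos for mean--field systems driven by isotropic stable processes via mild Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Systems of $N$ particles with pairwise mean--field interaction and independent, rotation--invariant $2\alpha$--stable noises are considered, for $\alpha\in(\frac12,1)$. For every bounded measurable interaction and every initial distribution, the relative entropy of $k$ particles with respect to the McKean--Vlasov limit is shown to be $O(k^2/N^2)$, uniformly in $1\le k\le N$. The same order is obtained for each R\'enyi divergence as long as $k$ is at most a small multiple of $N$. For singular kernels in the subcritical Lebesgue range, which include the diffusion--dominated fractional Keller--Segel model without cutoff, the total variation distance is proved to be $O(k/N)$. These rates are optimal. Girsanov's theorem, which is not available for pure--jump noise, is replaced by the weights that arise from subordination and from the iteration of a mild Kolmogorov equation.
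\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the system of stochastic differential equations (SDEs) in $\R^d$
\begin{equation}\label{ps}
dX^i_t=\frac1N\sum_{j\ne i}K\big(t,X^i_t,X^j_t\big)\,dt+dZ^i_t,\qquad t\in[0,T],\quad i=1,\dots,N,
\end{equation}
whose initial positions are independent with common law $\mu_0$. The noises $Z^i$ are independent copies of $Z=W_L$, where $W$ is a Brownian motion and $L$ is an independent $\alpha$--stable subordinator, $\alpha\in(\frac12,1)$. Thus $Z$ is an isotropic $2\alpha$--stable process. The kernel $K$ is only measurable, and may be unbounded near the diagonal.

For large $N$, the particles are expected to behave like independent solutions of the \emph{McKean--Vlasov equation}
\begin{equation}\label{mv}
d\bar X_t=b_t(\bar X_t)\,dt+dZ_t,\qquad b_t(x)=\int K(t,x,y)\,\mu_t(dy),\qquad \mu_t=\mathrm{Law}(\bar X_t).
\end{equation}
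This is \emph{propagation of chaos} (see \cite{Sz}). We ask how far the law $\pi^k_t$ of $(X^1_t,\dots,X^k_t)$ is from $\mu_t^{\otimes k}$, as a function of both $k$ and $N$.

For Brownian noise, Lacker \cite{La} proved that the relative entropy is $O(k^2/N^2)$ for a class of kernels containing the bounded measurable ones. He also showed that this order, which improves on the order $k/N$ given by global estimates such as \cite{JW}, is optimal. The result has been extended to infinite horizons \cite{LL}, to the $\chi^2$--divergence for $k$ up to order $N^{2/3}$ \cite{HR}, and to some singular kernels \cite{Wa}. These works rely either on Girsanov's theorem or on the fact that the Laplacian dissipates a full gradient. Both tools are lost for \eqref{ps}. Even a constant drift makes the law of $Z$ singular on path space (see \cite[Section 33]{Sato}), and the fractional Laplacian dissipates only $\alpha<1$ derivatives.

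Accordingly, less is known in the stable case. Lipschitz coefficients are treated in \cite{JMW}. The closest quantitative result is due to Cavallazzi \cite{Ca}. For H\"older drifts with H\"older derivatives in the measure variable, he obtains rates for regular functionals of the empirical measure and for the density of one particle. For singular kernels, rates are known when the interaction is mollified at a scale depending on $N$ \cite{HJMRZ}, while Salem \cite{Sa} proves convergence without a rate for the unmollified fractional Keller--Segel system. To the best of our knowledge, it has remained open whether Lacker's estimate holds for stable noise, and no rate in total variation was known for merely bounded or for singular kernels.

Theorem \ref{main} settles both questions. It gives
\[
\mathcal H\big(\pi^k_t\,|\,\mu_t^{\otimes k}\big)\le C\frac{k^2}{N^2}\quad\text{for bounded }K,\qquad\qquad
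\big\|\pi^k_t-\mu_t^{\otimes k}\big\|_{TV}\le C\frac kN\quad\text{for subcritical singular }K,
\]
for all $1\le k\le N$ and on any finite horizon. No smallness, continuity, divergence or moment condition is imposed. The two orders cannot be improved (Theorem \ref{opt}). We do not treat the range $2\alpha\le1$, critical singularities, or entropy bounds for unbounded kernels.

Our starting point is the method by which Bondi \cite{Bo}, extending the Gaussian scheme of \cite{FLR1}, computes probabilities for high--dimensional SDEs driven by $W_L$. Conditioning on the subordinator (see also \cite{Zh}) writes the gradient of the linear semigroup as an expectation with a weight of size $t^{-1/(2\alpha)}$. This singularity is integrable, so the mild Kolmogorov equation can be iterated, and the effect of a drift is expressed through such weights. In the Gaussian case the resulting expansion is equivalent to Girsanov's formula \cite{FLR2}. In the stable case it can serve as a substitute for that formula.

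We use this idea twice. In $\R^d$ we sum the iteration, and obtain a bounded, centered weight for the limit dynamics. In $\R^{Nd}$ the natural bounds on the iterates are not summable uniformly in $N$, so we stop at the first order. We read it as a differential equation for a family of laws joining $\mu_t^{\otimes N}$ to $\pi^N_t$. The main novelty is that all the estimates close along this family. Since the weights of different particles are conditionally independent, only the Euclidean norm of the drift fluctuation matters, and this norm is of order one. Two further ingredients have precedents. The quantity $h$ of Section \ref{sharp} plays the role of the increments of Lacker's entropy hierarchy. Splitting test functions into centered parts is familiar from the study of correlations in \cite{PPS,BDJ}.

Section \ref{pre} states the assumptions and constructs the weight. Section \ref{inter} contains the main result and the interpolation formula. In Section \ref{fluct} we estimate linear and quadratic statistics of the particles and derive a first bound on the density. The sharp rate is proved in Section \ref{sharp}, and its optimality in Section \ref{example}. The reduction to smooth kernels is carried out in \ref{app}.

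\textbf{Notation:} For $x\in(\R^d)^N$ we write $x_{\le k}=(x_1,\dots,x_k)$ and $x_I=(x_i)_{i\in I}$. Euclidean norms are denoted by $|\cdot|$, the norm of $L^m(\mathbb P)$ by $\norm{\cdot}_m$, and the conjugate exponent of $m$ by $m'$. We set $\norm{\nu}_{TV}=\sup_{|f|\le1}\int f\,d\nu$, and $\mathcal H$ is the relative entropy. Whenever two times $s<t$ are in use, $\tau=t-s$.

\section{Preliminaries and the decoupled Kolmogorov equation in mild form}\label{pre}

We normalize $L$ by $\E e^{-\lambda L_t}=e^{-t\lambda^\alpha}$. Fix $p\in[2,\infty]$ with $p>d/(2\alpha-1)$, and put
\[
\gamma=\frac1{2\alpha},\qquad \eta=\frac{\gamma d}{p},\qquad \theta=\gamma+\eta<1 .
\]
For a Borel function $\phi$ on $\R^d$, let $\norm{\phi}_*=\sup|\phi|$ if $p=\infty$, and
\[
\norm{\phi}_*=\inf\big\{\norm{\phi_1}_{L^p}+c:\ \phi_1\ge0,\ c\ge0,\ |\phi|\le\phi_1+c\big\}\qquad\text{if }p<\infty .
\]
We assume throughout:
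\begin{itemize}
\item[(H1)] $K\colon[0,T]\times\R^d\times\R^d\to\R^d$ is Borel and $|K(t,x,y)|\le\kappa(x-y)$, where $\norm{\kappa}_*<\infty$;
\item[(H2)] if $p<\infty$, then $\mu_0$ has a density in $L^{p/(p-2)}$. If $p=\infty$, then $\mu_0$ is arbitrary.
\end{itemize}
The constants $c,C>0$ depend only on $\alpha,d,p,T,\norm{\kappa}_*$ and the norm in (H2). Any further dependence is shown by a subscript. By H\"older's inequality,
\begin{equation}\label{init}
\norm{\phi}_{L^2(\mu_0)}\le C\norm{\phi}_* .
\end{equation}
By a \emph{solution} of \eqref{ps} we mean a weak solution with $\E\int_0^T|K(s,X^i_s,X^j_s)|\,ds<\infty$ for $i\ne j$. For \eqref{mv} we require $\int_0^T\!\int|K(s,\cdot,\cdot)|\,d\mu_s^{\otimes2}\,ds<\infty$.

Two standard inequalities will be used repeatedly. The first is the singular Gronwall lemma. If $g\ge0$ is bounded and
\begin{equation}\label{gron}
g(t)\le A+B\int_0^t(t-s)^{-\theta}g(s)\,ds,\qquad t\in[0,T],
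\end{equation}
then $g\le C_BA$. To see this, multiply by $e^{-\lambda t}$, with $\lambda$ large, and take the supremum. The argument also works with upper integrals, so $g$ need not be measurable. If $g$ is only integrable and \eqref{gron} holds a.e., then the conclusion holds a.e. \cite[Lemma 7.1.1]{He}.

The second follows from symmetrization and Khintchine's inequality. For independent, centered, real random variables $\zeta_j$ and $m\ge2$,
\begin{equation}\label{kh}
\Big\|\sum_j\zeta_j\Big\|_m\le2\sqrt m\,\Big(\sum_j\norm{\zeta_j}_m^2\Big)^{1/2}.
\end{equation}

Let $R_\tau\phi(x)=\E\,\phi(x+Z_\tau)$.

\begin{lemma}\label{free}
For $0<\tau\le T$ and $\norm{\phi}_*<\infty$,
\[
|\nabla R_\tau\phi|\le C\tau^{-\gamma}R_\tau|\phi|,\qquad (R_\tau\phi^2)^{1/2}\le C\tau^{-\eta}\norm{\phi}_*,\qquad \big\|(R_\tau\phi^2)^{1/2}\big\|_*\le\norm{\phi}_* .
\]
\end{lemma}

\begin{proof}
Conditioning on $L$, the density of $Z_1$ is $g^{(d)}(|x|)$, where $g^{(n)}(r)=\E[(2\pi L_1)^{-n/2}e^{-r^2/(2L_1)}]$. Its gradient is therefore $-2\pi x\,g^{(d+2)}(|x|)$. By \cite{BG}, $g^{(n)}(r)$ lies between two positive multiples of $(1+r)^{-n-2\alpha}$. Hence the density has a bounded logarithmic gradient, as observed in \cite{BJ}. Since $Z_\tau$ has the law of $\tau^\gamma Z_1$, the first estimate follows.

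The other two are trivial for $p=\infty$. For $p<\infty$ and $|\phi|\le\phi_1+c$, we have $(R_\tau\phi^2)^{1/2}\le(R_\tau\phi_1^p)^{1/p}+c$. It remains to note that the density of $Z_\tau$ is at most $C\tau^{-\gamma d}$ and that $R_\tau$ preserves the Lebesgue integral.
\end{proof}

Call $K$ \emph{regular} if it is smooth and bounded, with bounded derivatives of all orders. In that case \eqref{ps} and \eqref{mv} have pathwise unique solutions, by the usual fixed point arguments (see \cite{Sz,JMW}). The next lemma is proved in \ref{app}.

\begin{lemma}\label{approx}
Equations \eqref{ps} and \eqref{mv} have solutions. Moreover, there are regular kernels $K_n$, satisfying \emph{(H1)} with a common majorant of norm at most $C\norm{\kappa}_*$, with the following property. For any solutions of \eqref{ps} and \eqref{mv} and every $t\in[0,T]$, the laws at time $t$ associated with $K_n$ converge in total variation to $\pi^N_t$ and $\mu_t$, respectively.
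\end{lemma}

In particular, $\pi^N_t$ and $\mu_t$ do not depend on the choice of the solutions. Except in the statements of Theorem \ref{main} and Corollary \ref{ks}, we suppose from now until the end of Section \ref{sharp} that $K$ is regular. None of our constants depends on this regularity.

Let $P_{s,t}$ be the transition operators of the SDE $dY_r=b_r(Y_r)\,dr+dZ_r$, so that $\mu_sP_{s,t}=\mu_t$. After subtracting $Z$, this SDE is a smooth ordinary differential equation. Hence $P_{s,t}\phi$ has bounded derivatives of all orders when $\phi\in C_b^\infty$, and it solves the Kolmogorov backward equation. The mild form of that equation is
\begin{equation}\label{mild}
P_{s,t}\phi=R_{t-s}\phi+\int_s^tR_{r-s}\big(b_r\cdot\nabla P_{r,t}\phi\big)\,dr .
\end{equation}
We call an exponent $m$ \emph{admissible} if $m=2$, or if $p=\infty$ and $m\in[2,\infty)$. The following result is a pointwise version of the iteration scheme of \cite[Section 4]{Bo}. Kernel bounds of this type go back to \cite{BJ}.

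\begin{theorem}\label{weight}
We have $|b|\le C$. For $0\le s<t\le T$ and every admissible $m$,
\begin{equation}\label{smooth}\big(P_{s,t}|\phi|^m\big)^{1/m}\le C\tau^{-\eta}\norm{\phi}_*,\qquad \sup_{r\le T}\norm{\phi}_{L^m(\mu_r)}\le C\norm{\phi}_* .
\end{equation}
Furthermore, there is a Borel function $S_{s,t}\colon\R^d\times\R^d\to\R^d$ such that, for all bounded Borel $\phi$,
\begin{equation}\label{bel}
\nabla P_{s,t}\phi(x)=\int\phi(y)\,S_{s,t}(x,y)\,P_{s,t}(x,dy),\qquad |S_{s,t}|\le C\tau^{-\gamma}.
\end{equation}
\end{theorem}

\begin{proof}
It\^o's formula gives
\begin{equation}\label{mvmild}
\int\phi\,d\mu_t=\int R_t\phi\,d\mu_0+\int_0^t\!\int b_s\cdot\nabla R_{t-s}\phi\,d\mu_s\,ds .
\end{equation}
Take for $\phi$ the components of $K(t,x,\cdot)$. By Lemma \ref{free} and \eqref{init}, the bounded function $t\mapsto\sup|b_t|$ satisfies \eqref{gron} with $A,B\le C$. Thus $|b|\le C$.

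For bounded Borel $\phi$ define
\[
v^0_s=R_{t-s}\phi,\qquad v^{n+1}_s=\int_s^tR_{r-s}\big(b_r\cdot\nabla v^n_r\big)\,dr .
\]
The first estimate of Lemma \ref{free}, the semigroup property and the Beta integral give, by induction,
\[
|\nabla v^n_s|\le\frac{C^{n+1}\,\tau^{(n+1)(1-\gamma)-1}}{\Gamma\big((n+1)(1-\gamma)\big)}\,R_\tau|\phi| .
\]
So $\sum_nv^n_s$ converges in $C^1_b$. For $\phi\in C_b^\infty$ the sum is $P_{s,t}\phi$, because the remainder obtained by iterating \eqref{mild} tends to zero by the same computation. The identity extends to bounded Borel $\phi$ by the monotone class theorem. Consequently,
\[
|\nabla P_{s,t}\phi|\le C\tau^{-\gamma}R_\tau|\phi|,\qquad |P_{s,t}\phi-R_\tau\phi|\le C\tau^{1-\gamma}R_\tau|\phi| .
\]
For $\phi\ge0$ and $\tau\le c$, the second inequality yields $\frac12R_\tau\phi\le P_{s,t}\phi\le\frac32R_\tau\phi$. By the Chapman--Kolmogorov equations, $cR_\tau\phi\le P_{s,t}\phi\le CR_\tau\phi$ for all $\tau\le T$.

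Now \eqref{smooth} follows from Lemma \ref{free} and \eqref{init} if $p<\infty$, and it is trivial if $p=\infty$. We also obtain $|\nabla P_{s,t}\phi|\le C\tau^{-\gamma}P_{s,t}|\phi|$, so \eqref{bel} follows from the Radon--Nikodym theorem for kernels.
\end{proof}

\section{The main result and the interpolating laws}\label{inter}

\begin{theorem}\label{main}
Let $\alpha\in(\frac12,1)$ and assume \emph{(H1)--(H2)}. The following hold for all $N\ge2$ and $t\in[0,T]$.
\begin{enumerate}
\item[(i)] For $1\le k\le N$,
\[
\big\|\pi^k_t-\mu_t^{\otimes k}\big\|_{TV}\le C\frac kN .
\]
\item[(ii)] If $p=\infty$, then for every $a\in[2,\infty)$ and $1\le k\le c_aN$,
\[
\bigg\|\frac{d\pi^k_t}{d\mu_t^{\otimes k}}-1\bigg\|_{L^a(\mu_t^{\otimes k})}\le C_a\frac kN .
\]
\item[(iii)] If $p=\infty$, then for $1\le k\le N$,
\[
\mathcal H\big(\pi^k_t\,|\,\mu_t^{\otimes k}\big)\le C\frac{k^2}{N^2}.
\]
\end{enumerate}
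\end{theorem}

A density $\rho$ satisfies $\int\rho^a\le1+C_a\int(|\rho-1|^2+|\rho-1|^a)$. Hence (ii) bounds the R\'enyi divergence of order $a$ by $C_ak^2/N^2$. Choosing $p\in\big(d/(2\alpha-1),d/\beta\big)$ in (i), we obtain the next statement.

\begin{corollary}\label{ks}
Let $d\ge2$ and $0<\beta<2\alpha-1$. Suppose that $|K(t,x,y)|\le M(1+|x-y|^{-\beta})$ and that $\mu_0$ has a bounded density. Then Theorem \ref{main} \emph{(i)} holds. This covers the fractional Keller--Segel kernel $K=-M(x-y)|x-y|^{-\beta-1}$, set to zero on the diagonal, for every $M>0$.
\end{corollary}

The proof of Theorem \ref{main} is completed in Section \ref{sharp}. Here we establish the formula on which it rests. Put $\bar K_s(x,y)=K(s,x,y)-b_s(x)$. Then $\bar K_s(x,\cdot)$ has zero mean under $\mu_s$, and $\|\bar K_s(x,\cdot)\|_*\le C$. The difference between the drifts in \eqref{ps} and \eqref{mv} is
\begin{equation}\label{delta}
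\Delta_i(s)=\frac1N\sum_{j\ne i}\bar K_s\big(X^i_s,X^j_s\big)-\frac1Nb_s\big(X^i_s\big).
\end{equation}

Fix $t$. For $s\le t$, let $\Phi^i_{s,t}(x)$ be the value at time $t$ of the solution of $dY_r=b_r(Y_r)\,dr+dZ^i_r$ with $Y_s=x$. Define
\[
\xi^s_i=\Phi^i_{s,t}\big(X^i_s\big),\qquad S^s_i=S_{s,t}\big(X^i_s,\xi^s_i\big)\quad(s<t).
\]
In words, the particles interact up to time $s$ and then evolve independently. So $\xi^0$ has law $\mu_t^{\otimes N}$, and $\xi^t=X_t$. The triples $(X^i_s,\xi^s_i,S^s_i)$ are exchangeable. Given $X_s$, the pairs $(\xi^s_i,S^s_i)$ are independent. Writing $\E_s$ for the conditional expectation given $X_s$, we get from \eqref{bel} with $\phi=1$
\begin{equation}\label{cent}
\E_sS^s_i=0,\qquad |S^s_i|\le C\tau^{-\gamma}.
\end{equation}

\begin{lemma}\label{duh}
For every bounded Borel $F\colon(\R^d)^N\to\R$ and $0\le s\le t$,
\begin{equation}\label{D}
\E F(\xi^s)=\int F\,d\mu_t^{\otimes N}+\int_0^s\sum_{i=1}^N\E\big[\Delta_i(r)\cdot S^r_i\,F(\xi^r)\big]\,dr .
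\end{equation}
The $i$--th summand vanishes if $F$ does not depend on $x_i$.
\end{lemma}

\begin{proof}
Let $F\in C_b^\infty$. The function $u_r=P_{r,t}^{\otimes N}F$ solves the backward equation of $N$ independent particles with drift $b$. Hence It\^o's formula for \eqref{ps} gives
\[
\E u_s(X_s)=\E u_0(X_0)+\int_0^s\sum_i\E\big[\Delta_i(r)\cdot\nabla_iu_r(X_r)\big]\,dr .
\]
We have $u_r(X_r)=\E_rF(\xi^r)$. By \eqref{bel} in the $i$--th variable, $\nabla_iu_r(X_r)=\E_r[S^r_iF(\xi^r)]$. This is \eqref{D}. Both sides are integrals of $F$ against finite measures, so the formula holds for all bounded Borel $F$. The last assertion follows from \eqref{cent} and conditional independence.
\end{proof}

\section{Fluctuation estimates}\label{fluct}

In the proofs below we often omit $s$ from $\Delta_i(s)$, $S^s_i$ and $\xi^s$. A function is called \emph{$t$--centered} in a variable if its integral in that variable against $\mu_t$ vanishes identically.

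\subsection{Linear statistics}

\begin{lemma}\label{lin}
Let $m$ be admissible, and let $I,J\subset\{1,\dots,N\}$ be disjoint, with $|I|\le2$. Let $U(x_I,y)$ be bounded, Borel and $t$--centered in $y$, with $\norm{U(x_I,\cdot)}_*\le1$ for all $x_I$. Then
\begin{equation}\label{linest}
\Big\|\sum_{j\in J}U\big(\xi^s_I,\xi^s_j\big)\Big\|_m\le C\sqrt{m|J|},\qquad 0\le s\le t .
\end{equation}
Moreover, $\norm{\Delta_i(t)}_m\le C\sqrt{m/N}$. For $1\le k\le N$ and $s<t$, the variable $\Theta_s=\sum_{i\le k}\Delta_i(s)\cdot S^s_i$ satisfies
\begin{equation}\label{theta}
\norm{\Theta_s}_m\le Cm\,\tau^{-\gamma}\sqrt{k/N}.
\end{equation}
The constant $C$ does not depend on $m$.
\end{lemma}

\begin{proof}
Put $Y_J(x)=|J|^{-1/2}\sum_{j\in J}U(x_I,x_j)$ and $Y_\emptyset=0$. Define
\[
\Psi(s)=\max_{J:\,J\cap I=\emptyset}\norm{Y_J(\xi^s)}_m,\qquad \delta(s)=\sqrt N\norm{\Delta_1(s)}_m .
\]
Conditioning on $\xi^0_I$ and using \eqref{kh} and \eqref{smooth}, we get $\Psi(0)\le C\sqrt m$. Fix $J$ with $n=|J|\ge1$, and apply \eqref{D} to $F=|Y_J|^m$. By \eqref{smooth} and Minkowski's inequality,
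\begin{equation}\label{crude}
\big(\E_s|U(\xi_I,\xi_j)|^m\big)^{1/m}\le C\tau^{-\eta},\qquad \big(\E_sF(\xi)\big)^{1/m}\le C\sqrt n\,\tau^{-\eta}.
\end{equation}

Let $i\in I$. By \eqref{cent}, the second bound in \eqref{crude} and H\"older's inequality,
\[
\big|\E[\Delta_i\cdot S_iF(\xi)]\big|\le C\tau^{-\theta}\sqrt n\;\E\Big[|\Delta_i|\big(\E_sF(\xi)\big)^{1-1/m}\Big]\le C\tau^{-\theta}\delta(s)\Psi(s)^{m-1}.
\]

Let $j\in J$. The function $Y'=Y_J-n^{-1/2}U(x_I,x_j)$ does not depend on $x_j$, so we may subtract $|Y'|^m$ from $F$ in the $j$--th summand. We have $|Y'|\le|Y_{J\setminus\{j\}}|$ and
\[
\big||Y_J|^m-|Y'|^m\big|\le m\,n^{-1/2}|U(x_I,x_j)|\big(|Y_J|^{m-1}+|Y'|^{m-1}\big).
\]
Apply H\"older's inequality first under $\E_s$, using the first bound in \eqref{crude}, and then under $\E$. This gives
\[
\big|\E[\Delta_j\cdot S_jF(\xi)]\big|\le Cm\,\tau^{-\theta}(nN)^{-1/2}\,\delta(s)\Psi(s)^{m-1}.
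\]

Summing over $I\cup J$ and maximizing over $J$, we arrive at
\[
\Psi(s)^m\le\Psi(0)^m+Cm\int_0^s(t-r)^{-\theta}\delta(r)\Psi(r)^{m-1}dr .
\]
Let $\Lambda(s)$ be the right--hand side plus $\varepsilon>0$. Then $(\Lambda^{1/m})'\le C\tau^{-\theta}\delta$ a.e. Integrating and letting $\varepsilon\to0$,
\begin{equation}\label{psi}
\Psi(s)\le C\sqrt m+C\int_0^s(t-r)^{-\theta}\delta(r)\,dr .
\end{equation}
Now take $s=t$, $I=\{1\}$, $J=\{2,\dots,N\}$, and let $U$ run over the components of $\bar K_t/C$. By \eqref{delta}, the bounded function $\delta$ satisfies \eqref{gron} with $A=C\sqrt m$ and $B=C$. Thus $\delta\le C\sqrt m$, and \eqref{psi} yields \eqref{linest}.

Finally, \eqref{kh} under $\E_s$ and \eqref{cent} give $(\E_s|\Theta_s|^m)^{1/m}\le C\sqrt m\,\tau^{-\gamma}(\sum_{i\le k}|\Delta_i|^2)^{1/2}$. The $L^m$ norm of the last factor is at most $\sqrt k\norm{\Delta_1}_m$, which proves \eqref{theta}.
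\end{proof}

\subsection{Quadratic statistics}

\begin{lemma}\label{quad}
Let $2q$ be admissible, $i\notin J$ and $n=|J|\ge2$. Let $Q(x,y,z)$ be bounded, Borel and $t$--centered both in $y$ and in $z$, with $\norm{Q(x,y,\cdot)}_*\le1$ and $\norm{Q(x,\cdot,z)}_*\le1$ for all $x,y,z$. Then
\[
\Sigma(x)=\frac1n\sum_{j,l\in J,\ j\ne l}Q(x_i,x_j,x_l)\qquad\text{satisfies}\qquad\norm{\Sigma(X_t)}_q\le C_q .
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is symmetric in $(y,z)$. Put $\psi(s)=\E|\Sigma(\xi^s)|^q$.

First, $\psi(0)\le C_q$. For $q=1$, orthogonality and \eqref{smooth} give $\E\Sigma(\xi^0)^2\le2\int Q^2d\mu_t^{\otimes3}\le C$. For $p=\infty$, expand $\Sigma(\xi^0)^{2\ell}$, where $\ell\ge q$ is an integer. A term has zero mean if some index of $J$ occurs in it exactly once. The other terms involve at most $2\ell$ indices of $J$, so there are at most $C_\ell n^{2\ell}$ of them, each bounded by $n^{-2\ell}$.

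Apply \eqref{D} to $F=|\Sigma|^q$. By \eqref{smooth}, $(\E_sF(\xi))^{1/q}\le Cn\tau^{-\eta}$. Hence, by Lemma \ref{lin},
\[
\big|\E[\Delta_i\cdot S_iF(\xi)]\big|\le C\tau^{-\gamma}\big(n\tau^{-\eta}\big)^{1/2}\norm{\Delta_i}_{2q}\psi^{1-1/(2q)}\le C_q\tau^{-\theta}(1+\psi).
\]
For $j\in J$, let $G_j=\frac2n\sum_{l\in J\setminus\{j\}}Q(x_i,x_j,x_l)$, so that $\Sigma-G_j$ does not depend on $x_j$. Lemma \ref{lin} with $I=\{i,j\}$ gives $\norm{G_j(\xi)}_{2q}\le C_qn^{-1/2}$. Also,
\[
\big||\Sigma|^q-|\Sigma-G_j|^q\big|\le q|G_j|\big(|\Sigma|+|G_j|\big)^{q-1}.
\]
H\"older's inequality with exponents $2q,2q,q'$ therefore yields
\[
\big|\E[\Delta_j\cdot S_jF(\xi)]\big|\le C_q\tau^{-\gamma}(nN)^{-1/2}\big(\psi^{1/q}+C_q\big)^{q-1}.
\]
Summing, we find $\psi'\le C_q(t-s)^{-\theta}(1+\psi)$ a.e. on $(0,t)$. Hence $\psi(t)\le C_q$.
\end{proof}

\subsection{A first bound on the density}

In the next proof the exponent $m$ is chosen in terms of the unknown, as in Yudovich's uniqueness argument \cite{Yu}.

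\begin{lemma}\label{dens}
Let $p=\infty$, $1\le k\le N$ and $0\le s\le t$. Then $\xi^s_{\le k}$ has a density $\rho$ with respect to $\mu_t^{\otimes k}$, and $\int\rho\log\rho\,d\mu_t^{\otimes k}\le C$. Moreover, for every $a\in(1,\infty)$ we have $\norm{\rho}_{L^a(\mu_t^{\otimes k})}\le C_a$ whenever $k\le c_aN$.
\end{lemma}

\begin{proof}
Let $O\subset(\R^d)^k$ be Borel and $\varepsilon\in(0,1)$. Put $F=\varepsilon+(1-\varepsilon)1_O(x_{\le k})$ and $\psi(s)=\E F(\xi^s)$. Since $0<F\le1$, \eqref{D} and \eqref{theta} give, for a.e. $s$ and all $m\ge2$,
\[
\psi'(s)\le\norm{\Theta_s}_m\psi(s)^{1-1/m}\le Cm\,\tau^{-\gamma}\sqrt{k/N}\,\psi(s)^{1-1/m}.
\]
Choose $m=\ell(s):=\log(e^2/\psi(s))\ge2$, so that $\psi^{-1/m}\le e$. We obtain $\ell'\ge-C\tau^{-\gamma}\sqrt{k/N}\,\ell$. Therefore $\ell(s)\ge\vartheta\ell(0)$, where $\vartheta=\exp(-C\sqrt{k/N})$. Letting $\varepsilon\to0$,
\[
\mathbb P\big(\xi^s_{\le k}\in O\big)\le e^2\mu_t^{\otimes k}(O)^\vartheta .
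\]
So the density exists. The choice $O=\{\rho>\lambda\}$ gives
\[
\mu_t^{\otimes k}(\rho>\lambda)\le(e^2/\lambda)^{1/(1-\vartheta)} .
\]
The exponent $1/(1-\vartheta)$ is at least $1+c$ for all $k\le N$, and at least $a+1$ for $k\le c_aN$. Both claims follow by integrating in $\lambda$.
\end{proof}

\section{The sharp rate}\label{sharp}

Formula \eqref{D} and estimate \eqref{theta} already give the order $\sqrt{k/N}$ in total variation. To reach $k/N$ we need a further cancellation. We treat parts (i) and (ii) of Theorem \ref{main} together, under either of the following choices:
\begin{itemize}
\item[(A)] $u=\infty$, $q=1$ and $1\le k\le N/4$;
\item[(B)] $p=\infty$, $u=a'$, $q=a+1$ and $1\le k\le c_aN$, where $a\in[2,\infty)$ and $c_a\le\frac14$ is small.
\end{itemize}
In case (B), the constants of this section may depend on $a$. For a function $g$ on $(\R^d)^k$, let $\norm{g}_{u,t}$ be the norm of $|g|$ in $L^u(\mu_t^{\otimes k})$, understood as $\sup|g|$ in case (A). In both cases $2q$ is admissible, and
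\begin{equation}\label{change}
\big\|g(\xi^s_{\le k})\big\|_{q'}\le C\norm{g}_{u,t},\qquad 0\le s\le t\le T .
\end{equation}
This is trivial in case (A). In case (B) we have $q'<u$, and \eqref{change} follows from H\"older's inequality and Lemma \ref{dens} with the exponent $(u/q')'$.

Consider functions of the form
\begin{equation}\label{class}
G(x_{\le k},y)=\sum_{i\le k}V_i(x_{\le k})\,U_i(x_i,y).
\end{equation}
Here $V=(V_i)_{i\le k}$ is bounded and Borel, and each $U_i$ is bounded, Borel and $t$--centered in $y$, with $\norm{U_i(x,\cdot)}_*\le1$. Let $h(t)$ be the least constant such that
\[
\big|\E\,G\big(X^{\le k}_t,X^{k+1}_t\big)\big|\le h(t)\norm{V}_{u,t}
\]
for all such $G$. By \eqref{linest} with $|J|=1$ and \eqref{change}, $h\le Ck$. In particular, $h$ is bounded.

\begin{lemma}\label{key}
For every $t\in[0,T]$, we have $h(t)\le Ck/N$.
\end{lemma}

\begin{proof}
Let $J=\{k+1,\dots,N\}$ and $n=N-k\ge3N/4$. The integral of $G$ against $\mu_t^{\otimes(k+1)}$ vanishes, so \eqref{D} reads
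\[
\E\,G\big(X^{\le k}_t,X^{k+1}_t\big)=\int_0^t\big(\mathbf I_s+\mathbf{II}_s\big)\,ds,
\]
where
\[
\mathbf I_s=\E\big[\Theta_s\,G(\xi_{\le k},\xi_{k+1})\big],\qquad \mathbf{II}_s=\E\big[\Delta_{k+1}\cdot S_{k+1}\,G(\xi_{\le k},\xi_{k+1})\big].
\]

We begin with $\mathbf I_s$. The variable $\Theta_s$ is invariant under permutations of the particles in $J$. By exchangeability, we may thus replace $U_i(\xi_i,\xi_{k+1})$ by $\widehat U_i=\frac1n\sum_{j\in J}U_i(\xi_i,\xi_j)$. Then \eqref{theta}, \eqref{change} and \eqref{linest} give
\begin{equation}\label{one}
|\mathbf I_s|\le\norm{\Theta_s}_{2q}\,\big\|V(\xi_{\le k})\big\|_{q'}\Big(\sum_{i\le k}\big\|\widehat U_i\big\|_{2q}^2\Big)^{1/2}\le C\tau^{-\gamma}\frac kN\norm{V}_{u,t}.
\end{equation}

To handle $\mathbf{II}_s$, we first prove the following claim. Let $\widetilde V\colon(\R^d)^k\to\R^k$ be bounded and Borel, and let $w_i\colon\R^d\times\R^d\to\R^d$ be Borel with $|w_i|\le1$. Then, with all particles evaluated at time $s$,
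\begin{equation}\label{claim}
\Big|\E\Big[\Delta_{k+1}\cdot\sum_{i\le k}\widetilde V_i(X^{\le k})\,w_i(X^i,X^{k+1})\Big]\Big|\le C\Big(h(s)+\frac kN\Big)\big\|\widetilde V\big\|_{u,s}.
\end{equation}
Split
\[
\Delta_{k+1}=\frac1N\Big(\sum_{l\le k}\bar K_s(X^{k+1},X^l)-b_s(X^{k+1})\Big)+\frac1N\sum_{l\ge k+2}\bar K_s(X^{k+1},X^l).
\]
By \eqref{linest}, the first part has $L^{2q}$ norm at most $C\sqrt k/N$. Since $|\sum_i\widetilde V_iw_i|\le\sqrt k\,|\widetilde V|$, its contribution to \eqref{claim} is at most $C\frac kN\|\widetilde V\|_{u,s}$, by \eqref{change}.

By exchangeability, the second part contributes $\frac{n-1}N$ times
\[
\E\sum_{i\le k}\widetilde V_i(X^{\le k})\,w_i(X^i,X^{k+1})\cdot\bar K_s(X^{k+1},X^{k+2}).
\]
Write
\[
w_i(x,y)\cdot\bar K_s(y,z)=\widetilde U_i(x,z)+Q_i(x,y,z),\qquad \widetilde U_i(x,z)=\int w_i(x,y)\cdot\bar K_s(y,z)\,\mu_s(dy).
\]
By \eqref{smooth}, $|\widetilde U_i|\le C$, and $\widetilde U_i$ is $s$--centered in $z$. So the terms containing $\widetilde U_i$ form a multiple of a function of the type \eqref{class} at time $s$. They contribute at most $Ch(s)\|\widetilde V\|_{u,s}$.

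The function $Q_i$ is $s$--centered in both $y$ and $z$, and $|Q_i|\le\kappa(y-z)+C$. Let $\Sigma_i$ be the associated statistic of Lemma \ref{quad}. Averaging over the ordered pairs in $J$, we get
\[
\Big|\E\sum_{i\le k}\widetilde V_i(X^{\le k})\,Q_i(X^i,X^{k+1},X^{k+2})\Big|=\frac1{n-1}\Big|\E\sum_{i\le k}\widetilde V_i(X^{\le k})\,\Sigma_i(X)\Big|\le C\frac kN\big\|\widetilde V\big\|_{u,s}.
\]
This proves \eqref{claim}.

We return to $\mathbf{II}_s$. Integrating out $\xi_{k+1}$ by means of \eqref{bel},
\[
\mathbf{II}_s=\E\Big[\Delta_{k+1}\cdot\sum_{i\le k}V_i(\xi_{\le k})\,\omega_i\big(\xi_i,X^{k+1}_s\big)\Big],\qquad \omega_i(x,y)=\nabla P_{s,t}\big[U_i(x,\cdot)\big](y).
\]
Theorem \ref{weight} gives $|\omega_i|\le C\tau^{-\theta}$. The random maps $\Phi^i=\Phi^i_{s,t}$ are independent of $X_s$. We condition on them and apply \eqref{claim} with
\[
\widetilde V(x_{\le k})=V\big(\Phi^1(x_1),\dots,\Phi^k(x_k)\big),\qquad w_i(x,y)=\frac{\omega_i(\Phi^i(x),y)}{C\tau^{-\theta}} .
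\]
Since $\mu_sP_{s,t}=\mu_t$, Jensen's inequality gives $\E\|\widetilde V\|_{u,s}\le\norm{V}_{u,t}$. Therefore
\[
|\mathbf{II}_s|\le C\tau^{-\theta}\Big(h(s)+\frac kN\Big)\norm{V}_{u,t}.
\]
Together with \eqref{one}, this shows that $h$ satisfies \eqref{gron} with $A=Ck/N$ and $B=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $K$ is regular and that (A) or (B) holds. Let $f$ be bounded and Borel on $(\R^d)^k$, and put $V^s=\nabla P_{s,t}^{\otimes k}f$. By Lemma \ref{duh},
\begin{equation}\label{last}
\int f\,d\big(\pi^k_t-\mu_t^{\otimes k}\big)=\int_0^t\E\sum_{i\le k}\Delta_i(s)\cdot V^s_i\big(X^{\le k}_s\big)\,ds .
\end{equation}

Fix $x\in(\R^d)^k$ and a unit vector $e\in(\R^d)^k$. By \eqref{bel}, $e\cdot V^s(x)$ is the integral of $f(y)\sum_ie_i\cdot S_{s,t}(x_i,y_i)$ against $\bigotimes_iP_{s,t}(x_i,dy_i)$. By \eqref{kh}, the sum has $L^{u'}$ norm at most $C\tau^{-\gamma}$ under this measure. Hence $|V^s|\le C\tau^{-\gamma}\sup|f|$ in case (A), and $|V^s|^u\le C\tau^{-\gamma u}P_{s,t}^{\otimes k}|f|^u$ in case (B). In both cases,
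\[
\norm{V^s}_{u,s}\le C\tau^{-\gamma}\norm{f}_{u,t}.
\]

For $i\le k$, write $\Delta_i=\Delta_i'+\frac1N\sum_{j>k}\bar K_s(X^i_s,X^j_s)$. By \eqref{delta} and \eqref{linest}, $\norm{\Delta'_i}_{2q}\le C\sqrt k/N$. So the vector $(\Delta_i')_{i\le k}$ has $L^{2q}$ norm at most $Ck/N$. By \eqref{change}, it contributes at most $C\frac kN\norm{V^s}_{u,s}$ to the integrand in \eqref{last}. By exchangeability, the remaining contribution is
\[
\frac{N-k}N\,\E\sum_{i\le k}V^s_i\big(X^{\le k}_s\big)\cdot\bar K_s\big(X^i_s,X^{k+1}_s\big).
\]
This is a sum of $d$ terms of the type \eqref{class}, so it is bounded in absolute value by $Ch(s)\norm{V^s}_{u,s}$. Lemma \ref{key} now gives
\begin{equation}\label{dual}
\Big|\int f\,d\big(\pi^k_t-\mu_t^{\otimes k}\big)\Big|\le C\frac kN\norm{f}_{u,t}.
\end{equation}

By Lemma \ref{approx}, \eqref{dual} extends to every kernel satisfying (H1). Case (A) gives (i), which is trivial for $k>N/4$. Case (B) gives (ii) by duality.

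Finally, the relative entropy is bounded by the $\chi^2$--divergence, so (ii) with $a=2$ proves (iii) for $k\le c_2N$. For $k>c_2N$ it suffices to bound the entropy by a constant. For regular kernels this is Lemma \ref{dens} with $s=t$. The general case follows from Lemma \ref{approx} and the lower semicontinuity of $\mathcal H$.
\end{proof}

\begin{rem}
Isotropy enters the proof only through Lemma \ref{free}. If the coordinates of $Z$ are independent, one--dimensional, symmetric $2\alpha$--stable processes, then that lemma follows from the case $d=1$ by taking products. So Theorem \ref{main} holds for this noise as well.
\end{rem}

\section{Optimality of the rate}\label{example}

Conditioning on the subordinators also yields a matching lower bound, even for a smooth kernel. In this section, $x^{(1)}$ and $x^{(2)}$ denote the first two coordinates of $x\in\R^d$, and $\mathbf e_1$ is the first vector of the canonical basis.

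\begin{theorem}\label{opt}
Let $d\ge2$, $\mu_0=\delta_0$, $K(t,x,y)=\sin(y^{(2)})\,\mathbf e_1$ and $0<t\le\min\{1,T\}$. Then, for all $N\ge3$ and $2\le k\le N$,
\[
\big\|\pi^k_t-\mu_t^{\otimes k}\big\|_{TV}\ge c_t\frac kN,\qquad \mathcal H\big(\pi^k_t\,|\,\mu_t^{\otimes k}\big)\ge c_t\frac{k^2}{N^2}.
\]
\end{theorem}

\begin{proof}
By Pinsker's inequality it is enough to prove the first bound. Write $Z^i=W^i_{L^i}$. By symmetry $b=0$, so $\mu_t$ is the law of $Z_t$. The first coordinate of $X^i_t$ equals $Z^{i,(1)}_t+\chi_i$, where
\[
\chi_i=\frac1N\sum_{j\ne i}\zeta_j,\qquad \zeta_j=\int_0^t\sin Z^{j,(2)}_s\,ds\in[-1,1].
\]
The pairs $(L^j,\zeta_j)$ are i.i.d., $\zeta_j$ is symmetric given $L^j$, and $\E\zeta_1^2>0$. Condition on all the subordinators and on the second coordinates of all the Brownian motions. The variables $X^{i,(1)}_t$ are then independent Gaussians, and $\sin X^{i,(1)}_t$ has conditional mean $m_i=e^{-L^i_t/2}\sin\chi_i$.

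For $\varepsilon\in(0,1]$, put $\lambda^2=\varepsilon/k$ and
\[
f(x)=(1+\lambda^2)^{-k/2}\,\mathrm{Re}\prod_{i\le k}\big(1+\mathrm i\lambda\sin x_i^{(1)}\big).
\]
Then $|f|\le1$, and
\[
\int f\,d\big(\mu_t^{\otimes k}-\pi^k_t\big)=(1+\lambda^2)^{-k/2}\sum_{l\ge1}(-1)^{l-1}\lambda^{2l}\binom k{2l}\E[m_1\cdots m_{2l}].
\]
By the H\"older and Khintchine inequalities,
\[
|\E[m_1\cdots m_{2l}]|\le\E\chi_1^{2l}\le\frac{(2l)!}{2^l\,l!}\,N^{-l}.
\]
So the terms of the sum with $l\ge2$ add up to at most $(\varepsilon k/N)^2$ in absolute value.

For $l=1$, let $\chi=\frac1N\sum_{j\ge3}\zeta_j$. The conditional symmetry of $\zeta_1$ and $\zeta_2$, together with $\sin^2\chi\ge\chi^2/2$, gives
\[
\E[m_1m_2]=\E\big[\sin^2\chi\big]\Big(\E\big[e^{-L^1_t/2}\cos(\zeta_1/N)\big]\Big)^2\ge\frac{c_0}N,
\]
where $c_0\in(0,1]$ depends only on $\alpha$ and $t$. Since $\binom k2\ge k^2/4$, the whole sum is at least $(\varepsilon c_0/4-\varepsilon^2)k/N$. Take $\varepsilon=c_0/8$, and note that $(1+\lambda^2)^{-k/2}\ge e^{-1/2}$.
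\end{proof}

\appendix
\section{Proof of Lemma \ref{approx}}\label{app}

Here $N$ is fixed, and $\mathbf R_\tau=R_\tau^{\otimes N}$. Extend $K$ by zero for $t\notin[0,T]$. Let $K_n$ be the mollification of $K1_{\{|K|\le n\}}$ at scale $1/n$ in all variables. Then $K_n$ is regular, and $K_n\to K$ a.e. along a subsequence, to which we pass. Moreover, $|K_n(t,x,y)|\le C\mathcal M\kappa(x-y)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $p>1$, we have $\norm{\mathcal M\kappa}_*\le C\norm{\kappa}_*$. After enlarging $\kappa$, we may thus assume that it dominates $K$ and every $K_n$.

We write $\pi_t=\pi^N_t$, and denote by $X^n$, $\pi_{n,t}$, $\mu_{n,t}$ and $b_{n,t}$ the objects associated with $K_n$. Put $w(x)=1+\sum_{i\ne j}\kappa(x_i-x_j)$.

\paragraph{Convergence} Let $X$ be any solution of \eqref{ps}. For $F\in C_b^\infty$, It\^o's formula gives
\begin{equation}\label{F}
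\int F\,d\pi_t=\int\mathbf R_tF\,d\mu_0^{\otimes N}+\frac1N\sum_{i\ne j}\int_0^t\!\int K(s,x_i,x_j)\cdot\nabla_i\mathbf R_{t-s}F(x)\,\pi_s(dx)\,ds .
\end{equation}
By Lemma \ref{free} and \eqref{init}, if $|F|\le w$, then $|\nabla_i\mathbf R_\tau F|\le C_N\tau^{-\theta}$ and $\int\mathbf R_t|F|\,d\mu_0^{\otimes N}\le C_N$.

The function $g(s)=\sum_{i\ne j}\E|K(s,X^i_s,X^j_s)|$ is integrable, so $\int_0^t(t-s)^{-\theta}g(s)\,ds<\infty$ for a.e. $t$. For such $t$, \eqref{F} extends to bounded Borel $F$. Applying it to $\min\{w,l\}$ and letting $l\to\infty$, we get
\[
g(t)\le\int w\,d\pi_t\le C_N+C_N\int_0^t(t-s)^{-\theta}g(s)\,ds .
\]
Hence $g\le C_N$ a.e. It follows that $\sup_t\int w\,d\pi_t\le C_N$, and that \eqref{F} holds for every $t$ and every Borel $F$ with $|F|\le w$. In particular, $\pi_t$ is absolutely continuous for $t>0$. The same applies to $\pi_{n,t}$, uniformly in $n$.

Subtracting the identities \eqref{F} for $K$ and for $K_n$, we see that $D_n(t)=\int w\,d|\pi_t-\pi_{n,t}|$ satisfies
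\begin{equation}\label{stab}
D_n(t)\le C_N\int_0^t(t-s)^{-\theta}\big(D_n(s)+\varepsilon_n(s)\big)\,ds,\qquad \varepsilon_n(s)=\sum_{i\ne j}\int|K-K_n|(s,x_i,x_j)\,\pi_s(dx).
\end{equation}
The functions $\varepsilon_n$ are uniformly bounded, and they tend to zero a.e. by dominated convergence. By H\"older's inequality, their contribution to \eqref{stab} tends to zero uniformly in $t$. Then \eqref{gron} gives $\sup_tD_n(t)\to0$.

For a solution of \eqref{mv}, use \eqref{mvmild} in place of \eqref{F}, with test functions satisfying $\norm{\phi}_*\le1$ and with $g(s)=\int|K(s,\cdot,\cdot)|\,d\mu_s^{\otimes2}$. The same argument shows that $\int|\phi|\,d\mu_t\le C\norm{\phi}_*$ and that $\mu_t$ is absolutely continuous for $t>0$. Now set $D_n(t)=\sup_{\norm{\phi}_*\le1}\int|\phi|\,d|\mu_t-\mu_{n,t}|$. Then
\[
\int\kappa(x-y)\,d\big|\mu_s^{\otimes2}-\mu_{n,s}^{\otimes2}\big|\le2\norm{\kappa}_*D_n(s).
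\]
So \eqref{stab} holds with $\varepsilon_n(s)=\int|K-K_n|(s,\cdot,\cdot)\,d\mu_s^{\otimes2}$, and again $D_n\to0$.

\paragraph{Existence} Lemma \ref{lin} was proved for regular kernels without using Lemma \ref{approx}. Apply it with $|J|=1$ to the centered truncations of $\kappa$. This gives $\int w^2d\pi_{n,s}\le C_N$.

Write $X^n=X_0+A^n+Z$, where now $Z=(Z^i)_{i\le N}$. The derivatives of $A^n$ are bounded in $L^2(dt\otimes\mathbb P)$, so the $A^n$ are tight in the space of continuous paths. Along a subsequence, $(X_0,Z,A^n)$ converges in law to some $(X_0,Z,A)$. The future increments of $Z$ remain independent of the past of this triple. Put $X=X_0+A+Z$, and let $\pi_s$ be the law of $X_s$.

For a Borel set $O$ of Lebesgue measure $|O|$, we have $\mathbf R_\tau1_O\le\min\{1,C_N\tau^{-\gamma Nd}|O|\}$. By \eqref{F} and Lemma \ref{free}, the tight family $(\pi_{n,s})_n$ is therefore uniformly absolutely continuous for each $s>0$. Hence it converges setwise to $\pi_s$. Egorov's theorem and the bound on $w^2$ then give
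\begin{equation}\label{ego}
\int f_n\,d\pi_{n,s}\to\int f\,d\pi_s\qquad\text{whenever }f_n\to f\text{ a.e. and }\sup_n\sup\big(|f_n|/w\big)<\infty .
\end{equation}
Let $B_n$ and $B$ be the drifts of \eqref{ps} for $K_n$ and $K$, and let $\widetilde B$ be bounded and continuous. Using \eqref{ego} with $f_n=|B_n-\widetilde B|(s,\cdot)$, we obtain
\[
\E\min\Big\{1,\Big|A_t-\int_0^t\widetilde B(s,X_s)\,ds\Big|\Big\}\le\int_0^T\E\big|B-\widetilde B\big|(s,X_s)\,ds .
\]
Letting $\widetilde B\to B$ in $L^1(\pi_s(dx)\,ds)$, we conclude that $A_t=\int_0^tB(s,X_s)\,ds$. So $X$ solves \eqref{ps}.

For \eqref{mv}, the drifts $b_n$ are uniformly bounded by Theorem \ref{weight}. Tightness and uniform absolute continuity follow as above, from \eqref{mvmild}. Let $\mu_s$ be the time marginals of a limit point. By \eqref{smooth}, the argument for \eqref{ego} gives $b_{n,s}(x)\to\int K(s,x,y)\,\mu_s(dy)$ for a.e. $(s,x)$. The limit is then identified in the same way. \qed

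\end{document}
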